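\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bN}{\mathbf N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A short proof of $L^p$ estimates for Dunkl--Schr\"odinger operators]
{A short proof of the $L^p$ estimates for Dunkl--Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\Delta_k+V$ be a Dunkl--Schr\"odinger operator whose potential is reflection invariant and satisfies a reverse H\"older inequality with exponent $q>\max(1,\bN/2)$, where $\bN$ is the homogeneous dimension. We give a short proof of the $L^p$ bounds of Hejna-\L y\.zwa and Mukherjee for $V^\theta L^{-\theta}$, $\nabla_k^2L^{-1}$, $\nabla_kL^{-1/2}$, $V^{1/2}\nabla_kL^{-1}$ and the associated mixed operators. We obtain their full ranges of exponents, in every dimension. Duhamel's formula reduces all the bounds to one inequality for positive operators, which follows from H\"older's inequality and the maximal theorem. Neither the Fefferman--Phong inequality nor local regularity of weak solutions is used.
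\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the operator
\[
 L=-\Delta_k+V
\]
on $\mathbb R^N$, where $\Delta_k=\sum_jT_j^2$ is the Dunkl Laplacian of a normalized root system $R$ with reflection group $G$ and multiplicity function $k\ge0$. The associated measure and homogeneous dimension are
\[
 dw(\bx)=\prod_{\alpha\in R}|\langle\bx,\alpha\rangle|^{k(\alpha)}\,d\bx,
 \qquad \bN=N+\sum_{\alpha\in R}k(\alpha).
\]
We write $\|\cdot\|_p$ for the norm of $L^p(dw)$ and put $\av_BF=w(B)^{-1}\int_BF\,dw$. A locally integrable function $V\ge0$ belongs to ${\rm RH}^q(dw)$ if $(\av_BV^q)^{1/q}\le C\av_BV$ for all Euclidean balls $B$.

For $k=0$, the $L^p$ theory of such operators is due to Shen~\cite{Shen}. Auscher and Ben Ali~\cite{AB} gave another approach, valid for all $q>1$. Both rely on inequalities of Fefferman--Phong type and on local estimates for weak solutions. Hejna-\L y\.zwa and Mukherjee~\cite{HM} recently carried Shen's method over to the Dunkl setting. Starting from the Fefferman--Phong inequality of~\cite{Hejna}, they develop mean-value and Caccioppoli estimates, bounds for resolvent kernels, and annular bounds for the derivatives of these kernels. They combine these with fractional integrals, maximal truncations of singular integrals, imaginary powers and analytic interpolation.

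We prove their main results without these tools. Let $\nabla_k=(T_j)_j$, $\nabla_k^2=(T_iT_j)_{i,j}$ and $\dv_k\mathbf f=\sum_jT_jf_j$, and define $p_0\in(q,\infty]$ and $p_1$ by
\[
 \frac1{p_0}=\max\Big(\frac1q-\frac1\bN,\,0\Big),
 \qquad \frac1{p_1}=\frac1{p_0}+\frac1{2q}.
\]

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $\max(1,\bN/2)<q<\infty$, and let $V\in{\rm RH}^q(dw)$ be $G$-invariant and not identically zero. The following estimates hold for all $f\in C_c^\infty(\mathbb R^N)$ and $\mathbf f\in C_c^\infty(\mathbb R^N;\mathbb C^N)$, so the operators in them extend boundedly to $L^p(dw)$.
\begin{enumerate}[\rm(i)]
\item \textbf{Powers of the potential.} For $0<\theta\le1$,
\[
 \|V^\theta L^{-\theta}f\|_p\le C\|f\|_p,\qquad 1\le p\le q/\theta.
\]
\item \textbf{Second-order derivatives.}
\[
 \|\nabla_k^2L^{-1}f\|_p\le C\|f\|_p,\qquad 1<p\le q.
\]
\item \textbf{Riesz transforms.}
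\[
 \|\nabla_kL^{-1/2}f\|_p\le C\|f\|_p,\qquad 1<p<p_0.
\]
\item \textbf{The weighted gradient.}
\[
 \|V^{1/2}\nabla_kL^{-1}f\|_p\le C\|f\|_p,\qquad 1\le p<p_1.
\]
\item \textbf{Mixed operators.}
\begin{align*}
 \|L^{-1/2}\dv_k\mathbf f\|_p&\le C\|\mathbf f\|_p, && p_0'<p<\infty,\\
 \|\nabla_kL^{-1}\dv_k\mathbf f\|_p&\le C\|\mathbf f\|_p, && p_0'<p<p_0,\\
 \|V^{1/2}L^{-1}\dv_k\mathbf f\|_p&\le C\|\mathbf f\|_p, && p_0'<p<2q.
\end{align*}
\end{enumerate}
\end{theorem}

This contains all four groups of main results listed in the introduction of~\cite{HM}, where it is also assumed that $N>2$ and $V\in L^2_{\rm loc}(dw)$. The resolvent kernel bounds of~\cite{HM} are not needed, and we do not reprove them.

The proof is organized around the quantity $\psi_t(\bx)=t\av_{B(\bx,\sqrt t)}V$ and has three parts. First, the mass $e^{-tL}1$ decays faster than any power of $\psi_t$. A small power comes from the classical bound $\int_0^te^{-sL}V\,ds\le1$ together with a negative moment of $V$, and the Cauchy--Schwarz inequality improves it indefinitely. Second, Duhamel's formula moves all derivatives onto the free semigroup, after which only positive operators remain. Third, by H\"older's inequality the contribution of the scale $t$ to the adjoint of such an operator is at most $\psi_t^a(1+\psi_t)^{-2}$ times a maximal function, with $0<a<2$. This factor is integrable against $dt/t$. Since we never localize an equation, the reflection terms in $T_j$ require no attention.

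Several ideas come from earlier work. Bounding adjoints by maximal functions is Shen's strategy, also followed in~\cite{HM}. In~(iii) we use Dziuba\'nski's observation~\cite{Dz} that $I-(-\Delta)^{1/2}L^{-1/2}$ is a positive operator. He estimates it on $L^1$ and obtains the range $1<p\le2$; see also Ouhabaz~\cite{Ou} and, for Dunkl operators, Mukherjee~\cite{Mu}. Here the same operator is estimated for all $p<p_0$. For $k=0$, heat kernel bounds with extra decay are well known~\cite{Ku,DZ,RT}, and Ly~\cite{Ly} applied them to second-order Riesz transforms. The derivation closest to ours is that of Wang, Yan and Yang~\cite[Section~2.3]{WYY}. They too estimate the mass by Duhamel's formula and pass to the kernel by a geometric mean, but their mass estimate uses a lower heat kernel bound and an iteration at the critical radius.

Beyond basic Dunkl and semigroup theory, we quote the Gaussian bound~\eqref{eq:gauss} for the free heat kernel, the boundedness~\eqref{eq:freeRiesz} of the free Riesz transforms, the maximal theorem, and the classical facts about weights in Section~\ref{sec:weights}. No result of~\cite{HM} is used.

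\section{Preliminaries}

The assumptions of Theorem~\ref{thm:main} are in force from now on. It suffices to treat real-valued functions, and we write $\langle f,g\rangle=\int fg\,dw$. Pointwise relations hold almost everywhere. Constants may depend on $R$, $k$, $V$ and the exponents, but not on the space and time variables.

\subsection{Orbit distance and volume estimates}

The measure $dw$ is $G$-invariant and satisfies
\begin{equation}\label{eq:growth}
 w(B(\bx,\lambda r))\le C\lambda^{\bN}w(B(\bx,r)),\qquad \lambda\ge1.
\end{equation}
The orbit distance $d(\bx,\by)=\min_{\sigma\in G}\|\sigma\bx-\by\|$ is symmetric and obeys the triangle inequality. Put
\[
 \cE_t(\bx,\by)=\frac{e^{-d(\bx,\by)/\sqrt t}}{w(B(\bx,\sqrt t))},
 \qquad \cE_tF(\bx)=\int\cE_t(\bx,\by)F(\by)\,dw(\by).
\]
Let $M$ be the Hardy--Littlewood maximal operator of $dw$. Then $\cM F(\bx)=\sum_{\sigma\in G}MF(\sigma\bx)$ defines a bounded operator on $L^p(dw)$ for $1<p\le\infty$. Splitting the integral into the sets $n-1\le d(\bx,\by)/\sqrt t<n$, we get, for $F\ge0$,
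\begin{equation}\label{eq:annuli}
 \cE_tF(\bx)\le C\sum_{\sigma\in G}\sum_{n\ge1}e^{-n}n^{\bN}\av_{B(\sigma\bx,n\sqrt t)}F
 \le C\cM F(\bx).
\end{equation}

\subsection{Dunkl operators and the heat semigroup}

We refer to~\cite{Ro} for the basic theory. The Dunkl operators
\[
 T_jf(\bx)=\partial_jf(\bx)+\sum_{\alpha\in R}\frac{k(\alpha)}2\,\alpha_j\,
 \frac{f(\bx)-f(\sigma_\alpha\bx)}{\langle\alpha,\bx\rangle},
\]
where $\sigma_\alpha$ is the reflection in $\alpha^\perp$, are skew-symmetric and preserve $C_c^\infty$. The Dunkl transform is unitary on $L^2(dw)$, is an automorphism of the Schwartz space $\mathcal S$, and turns $T_j$ into multiplication by $i\xi_j$.

Let $A=-\Delta_k$ and $H_t=e^{-tA}$. The kernel $h_t$ of $H_t$ is smooth, positive and symmetric, and $H_t1=1$. By~\cite[Theorem~4.1]{ADH},
\begin{equation}\label{eq:gauss}
 h_t(\bx,\by)+\sqrt t\,|T_{j,\bx}h_t(\bx,\by)|
 \le \frac{C e^{-cd(\bx,\by)^2/t}}{w(B(\bx,\sqrt t))}.
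\end{equation}
By~\cite{AS}, the Riesz transforms $\mathcal R_j=T_jA^{-1/2}$ satisfy
\begin{equation}\label{eq:freeRiesz}
 \|\mathcal R_jf\|_p\le C\|f\|_p,\qquad f\in L^2(dw)\cap L^p(dw),\quad 1<p<\infty.
\end{equation}

\subsection{Reverse H\"older weights}\label{sec:weights}

The classical theory of weights applies to $dw$; see~\cite[Chapter~I]{ST} and~\cite[Section~3]{Hejna}. Thus the measure $V\,dw$ is doubling, $V\in{\rm RH}^{q_1}(dw)$ for some $q_1>q$, and $V$ is a Muckenhoupt weight with respect to $dw$. The last property means that $\av_BV^{-\varepsilon}\le C(\av_BV)^{-\varepsilon}$ for some $\varepsilon>0$ and all balls $B$. In particular, $V>0$ almost everywhere. By Jensen's inequality,
\begin{equation}\label{eq:moments}
 \av_BV^a\le C(\av_BV)^a,\qquad -\varepsilon\le a\le q.
\end{equation}

\subsection{The Dunkl--Schr\"odinger semigroup}

The operator $L$ is the self-adjoint operator of the closed form
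\[
 \mathbf Q(f,g)=\sum_j\langle T_jf,T_jg\rangle+\langle Vf,g\rangle,
 \qquad \cD(\mathbf Q)=\cD(A^{1/2})\cap L^2(V\,dw).
\]
The semigroup $K_t=e^{-tL}$ has a symmetric kernel with $0\le k_t\le h_t$. This standard fact follows from Trotter's formula for the potentials $\min(V,n)$ and monotone convergence of forms; see~\cite{AH,DH}. We use the kernel to define $K_tF$ for all measurable $F\ge0$. The spectral theorem gives
\begin{equation}\label{eq:energy}
 \|\nabla_kK_tf\|_2^2+\|V^{1/2}K_tf\|_2^2=\|L^{1/2}K_tf\|_2^2\le t^{-1}\|f\|_2^2.
\end{equation}

\begin{lemma}[Duhamel's formula]
For $\varphi\in C_c^\infty$ and $0<s\le t$,
\begin{equation}\label{eq:duhamel}
 K_{t-s}H_s\varphi-K_t\varphi=\int_0^sK_{t-r}(VH_r\varphi)\,dr.
\end{equation}
Moreover,
\begin{equation}\label{eq:mass}
 \int_0^tK_rV\,dr\le1.
\end{equation}
\end{lemma}

\begin{proof}
The functions $H_r\varphi$, $0\le r\le t$, form a bounded subset of $\mathcal S$. They are therefore bounded in $\cD(\mathbf Q)$, because the doubling measure $V\,dw$ has polynomial growth. For $f\in L^2(dw)$ and $0<r<t$,
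\[
 \frac d{dr}\langle H_r\varphi,K_{t-r}f\rangle
 =\mathbf Q(H_r\varphi,K_{t-r}f)-\langle AH_r\varphi,K_{t-r}f\rangle
 =\langle VH_r\varphi,K_{t-r}f\rangle.
\]
Integration over $(0,s)$ gives~\eqref{eq:duhamel}. Fubini's theorem applies here since, by~\eqref{eq:energy}, $\langle V|H_r\varphi|,K_{t-r}|f|\rangle=O((t-r)^{-1/2})$. For~\eqref{eq:mass}, take $s=t$ and let $0\le\varphi\uparrow1$. The left side of~\eqref{eq:duhamel} is at most $1$, and $H_r\varphi\uparrow1$.
\end{proof}

\section{Reverse H\"older potentials and their averages}

\subsection{Estimates at a fixed scale}

Define
\[
 V_t(\bx)=\av_{B(\bx,\sqrt t)}V,\qquad \psi_t=tV_t,\qquad
 W_t=\sqrt t\int_0^tV_r\,\frac{dr}{\sqrt r},\qquad \beta=\frac{\bN}{2q}<1.
\]
H\"older's inequality, \eqref{eq:growth} and the reverse H\"older inequality give
\begin{equation}\label{eq:scale}
 V_r\le C(t/r)^\beta V_t,\quad\text{that is,}\quad
 \psi_r\le C(r/t)^{1-\beta}\psi_t,\qquad 0<r\le t.
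\end{equation}
Since $dw$ and $V\,dw$ are doubling, there is $\nu>0$ such that, for $n\ge1$,
\begin{equation}\label{eq:tempered}
 C^{-1}n^{-\nu}\le\frac{V_s(\by)}{V_t(\bx)}\le Cn^\nu
 \qquad\text{if }\|\bx-\by\|\le n\sqrt t\text{ and }t\le s\le n^2t.
\end{equation}
In particular, $\psi_s\simeq\psi_t$ for $t\le s\le2t$.

\begin{lemma}\label{lem:averages}
We have
\begin{align}
 \cE_t(V^aV_t^b)&\le CV_t^{a+b}, && -\varepsilon\le a\le q,\quad b\in\mathbb R,\label{eq:EV}\\
 \cE_t(W_t^s)^{1/s}&\le C\psi_t, && 1\le s<p_0.\label{eq:EW}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:moments} and~\eqref{eq:tempered}, the average of $V^aV_t^b$ over $B(\bx,n\sqrt t)$ is at most $Cn^{\nu(|a|+|b|)}V_t(\bx)^{a+b}$. By $G$-invariance, its average over $B(\sigma\bx,n\sqrt t)$ is the same. Thus~\eqref{eq:annuli} gives~\eqref{eq:EV}.

In~\eqref{eq:EW} we may assume $s\ge q$, by H\"older's inequality. Let $r\le t$. Write $V_r^s=V_r^{s-q}V_r^q$, and apply~\eqref{eq:scale} to the first factor and Jensen's inequality to the second. As $V_t\simeq V_t(\by)$ on $B(\by,\sqrt r)$, we obtain
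\[
 V_r(\by)^s\le C(t/r)^{\beta(s-q)}\av_{B(\by,\sqrt r)}(V^qV_t^{s-q}).
\]
If $\|\by-\bz\|<\sqrt r$, then $\cE_t(\bx,\by)\simeq\cE_t(\bx,\bz)$ and $w(B(\by,\sqrt r))\simeq w(B(\bz,\sqrt r))$. Tonelli's theorem and~\eqref{eq:EV} therefore give
\[
 \cE_t(V_r^s)\le C(t/r)^{\beta(s-q)}\cE_t(V^qV_t^{s-q})\le C(t/r)^{\beta(s-q)}V_t^s.
\]
By Minkowski's inequality,
\[
 \cE_t(W_t^s)^{1/s}\le CV_t\int_0^t(t/r)^{\frac12+\frac{\bN}2(\frac1q-\frac1s)}\,dr.
\]
The exponent is less than $1$ because $s<p_0$, so the integral is a constant multiple of $t$.
\end{proof}

\subsection{Summation over scales}

Put
\[
 \cP_tF(\bx)=(1+\psi_t(\bx))^{-2}\,\cE_tF(\bx),
\]
and let $\cP_t^*$ be the operator with the transposed kernel. Theorem~\ref{thm:main} will be reduced to the next inequality.

\begin{proposition}\label{prop:sum}
The estimate
\[
 \Big\|\int_0^\infty U_t\,\cP_t^*|f|\,\frac{dt}t\Big\|_p\le C\|f\|_p
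\]
holds in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $U_t=(tV)^\theta$, where $0<\theta\le1$, and $1\le p<q/\theta$;
\item $U_t=W_t+\psi_t$ and $1\le p<p_0$;
\item $U_t=(tV)^{1/2}W_t$ and $1\le p<p_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $s>p$ in the same range as $p$. By Lemma~\ref{lem:averages},
\[
 \cE_t(U_t^s)^{1/s}\le C\psi_t^a,
\]
with $a=\theta$, $1$ and $3/2$, respectively. In case~(c) we have used H\"older's inequality with $1/s=1/(2q)+1/s_0$, where $s_0<p_0$.

Fix $\bx$. By~\eqref{eq:scale} and continuity, $\psi_{t_0}(\bx)=1$ for some $t_0>0$. Then $\psi_t(\bx)\le C(t/t_0)^{1-\beta}$ for $t\le t_0$, and $\psi_t(\bx)\ge c(t/t_0)^{1-\beta}$ for $t\ge t_0$. Since $0<a<2$,
\[
 \int_0^\infty\frac{\psi_t(\bx)^a}{(1+\psi_t(\bx))^2}\,\frac{dt}t\le C.
\]
For $F\ge0$, H\"older's inequality and~\eqref{eq:annuli} now give
\[
 \int_0^\infty\cP_t(U_tF)\,\frac{dt}t
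 \le\int_0^\infty\frac{\cE_t(U_t^s)^{1/s}\,\cE_t(F^{s'})^{1/s'}}{(1+\psi_t)^2}\,\frac{dt}t
 \le C\cM(F^{s'})^{1/s'}.
\]
As $s'<p'\le\infty$, the right side has $L^{p'}(dw)$ norm at most $C\|F\|_{p'}$. The claim follows by duality.
\end{proof}

\section{Heat kernel and gradient estimates}

\subsection{Decay of the heat kernel}

\begin{proposition}\label{prop:decay}
For every $\ell>0$,
\[
 k_t(\bx,\by)\le C_\ell(1+\psi_t(\bx))^{-\ell}\,\cE_t(\bx,\by).
\]
\end{proposition}

\begin{proof}
We first estimate the mass $K_t1$. For $t/2\le s\le t$ we have $K_t1\le K_s1\le1$ and $k_s\le C\cE_t$. For every $\lambda>0$,
\[
 1\le\frac{tV}\lambda+\Big(\frac\lambda{tV}\Big)^\varepsilon.
\]
Hence~\eqref{eq:mass} and~\eqref{eq:EV} give, outside a null set independent of $\lambda$,
\[
 K_t1(\bx)\le\frac2t\int_{t/2}^tK_s1(\bx)\,ds
 \le\frac2\lambda+C\Big(\frac\lambda{\psi_t(\bx)}\Big)^\varepsilon.
\]
Taking $\lambda=\psi_t(\bx)^a$ with $a=\varepsilon/(1+\varepsilon)$, we obtain
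\begin{equation}\label{eq:boot}
 K_t1\le C\psi_t^{-a}\qquad\text{for all }t>0.
\end{equation}

If~\eqref{eq:boot} holds with some $a>0$, then it holds with $3a/2$. Indeed, by the Cauchy--Schwarz inequality and~\eqref{eq:EV},
\[
 K_{2t}1\le CK_t(\psi_t^{-a})
 \le C(K_t1)^{1/2}\,\cE_t(\psi_t^{-2a})^{1/2}
 \le C\psi_t^{-3a/2}\le C\psi_{2t}^{-3a/2}.
\]
Since also $K_t1\le1$, finitely many repetitions give $K_t1\le C_\ell(1+\psi_t)^{-2\ell}$.

Finally, the semigroup law and~\eqref{eq:gauss} yield
\[
 k_t(\bx,\by)\le K_{t/2}1(\bx)\,\sup_{\bz}h_{t/2}(\by,\bz)
 \le\frac{C_\ell(1+\psi_t(\bx))^{-2\ell}}{w(B(\by,\sqrt t))}.
\]
Take the geometric mean of this bound and the Gaussian bound for $k_t\le h_t$. The Gaussian factor absorbs the ratio
\[
 \frac{w(B(\bx,\sqrt t))}{w(B(\by,\sqrt t))}\le C\Big(1+\frac{d(\bx,\by)}{\sqrt t}\Big)^{\bN},
\]
and the proposition follows.
\end{proof}

Taking $\ell=2$ and using the symmetry of $k_s$, we get
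\begin{equation}\label{eq:KP}
 K_sF\le C\cP_tF,\qquad K_sF\le C\cP_t^*F,\qquad F\ge0,\quad t/2\le s\le t.
\end{equation}

\subsection{The perturbation term and the gradient}

\begin{lemma}\label{lem:comp}
Let $0<r\le t$ and $t/2\le s\le t$. For $F\ge0$ and $\varphi\in C_c^\infty$,
\[
 K_s(VH_rF)\le C\cP_t(V_rF),\qquad
 K_s(V|H_rT_j\varphi|)\le Cr^{-1/2}\cP_t(V_r|\varphi|).
\]
Both inequalities remain true if the displayed factors $V$ and $V_r$ are omitted.
\end{lemma}

\begin{proof}
We have $H_rT_j\varphi(\bz)=-\int T_{j,\by}h_r(\by,\bz)\varphi(\by)\,dw(\by)$. Let $\eta(\by,\bz)$ stand for $h_r(\by,\bz)$ or $\sqrt r\,|T_{j,\by}h_r(\by,\bz)|$. By~\eqref{eq:gauss} and $r\le t$,
\[
 \eta(\by,\bz)\le Ce^{-d(\by,\bz)/\sqrt t}\,\cE_r(\by,\bz).
\]
The triangle inequality for $d$ and~\eqref{eq:EV} then give
\[
 \int\cE_t(\bx,\bz)V(\bz)\eta(\by,\bz)\,dw(\bz)
 \le C\cE_t(\bx,\by)\,\cE_rV(\by)\le C\cE_t(\bx,\by)V_r(\by).
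\]
Together with~\eqref{eq:KP}, this proves both inequalities. When $V$ is omitted, use $\cE_r1\le C$ in the last step.
\end{proof}

\begin{proposition}\label{prop:gradient}
For $f\in C_c^\infty$ and $t>0$,
\[
 |T_jK_tf|\le Ct^{-1/2}(1+W_t)\,\cP_t^*|f|.
\]
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty$. Apply~\eqref{eq:duhamel} to $T_j\varphi$ with $s=t/2$, and then Lemma~\ref{lem:comp}:
\begin{align*}
 |K_tT_j\varphi|
 &\le K_{t/2}|H_{t/2}T_j\varphi|+\int_0^{t/2}K_{t-r}(V|H_rT_j\varphi|)\,dr\\
 &\le Ct^{-1/2}\cP_t\big((1+W_t)|\varphi|\big).
\end{align*}
Consequently,
\[
 |\langle T_jK_tf,\varphi\rangle|=|\langle f,K_tT_j\varphi\rangle|
 \le Ct^{-1/2}\big\langle(1+W_t)\cP_t^*|f|,|\varphi|\big\rangle.
\]
The function $(1+W_t)\cP_t^*|f|$ is integrable, since $\cP_t(1+W_t)\le C$ by~\eqref{eq:EW}. As $\varphi$ is arbitrary, the pointwise bound follows.
\end{proof}

\section{Potential estimates and second-order derivatives}

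\subsection{Negative powers}

Let $f\in C_c^\infty$. By~\eqref{eq:scale}, we have $\psi_t\ge c_ft^{1-\beta}$ on the support of $f$ for $t\ge1$. Proposition~\ref{prop:decay} then shows that $\|K_tf\|_2^2=\langle K_{2t}f,f\rangle$ decays faster than any power of $t$. Hence $f\in\cD(L^{-\theta})$ for every $\theta>0$, and
\begin{equation}\label{eq:powers}
 L^{-\theta}f=\frac1{\Gamma(\theta)}\int_0^\infty t^\theta K_tf\,\frac{dt}t,
 \qquad T_jL^{-1}f=\int_0^\infty T_jK_tf\,dt.
\end{equation}
Both integrals converge absolutely in $L^2(dw)$; for the second, apply~\eqref{eq:energy} to $K_{t/2}f$. In particular, $L^{-1}f$ is the Green potential of $f$ and lies in $\cD(L)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(i)}]
By~\eqref{eq:powers} and~\eqref{eq:KP},
\[
 |V^\theta L^{-\theta}f|\le C\int_0^\infty(tV)^\theta\,\cP_t^*|f|\,\frac{dt}t.
\]
Proposition~\ref{prop:sum}(a) gives the estimate for $1\le p<q/\theta$. To include $p=q/\theta$, replace $q$ by some $q_1>q$ with $V\in{\rm RH}^{q_1}(dw)$.
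\end{proof}

\subsection{The Dunkl Hessian}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(ii)}]
Put $u=L^{-1}f$ and $g=f-Vu$. By~(i), $\|g\|_p\le C\|f\|_p$. Since $\mathcal S\subset\cD(\mathbf Q)$, we have $\langle u,A\varphi\rangle=\langle g,\varphi\rangle$ for $\varphi\in\mathcal S$. Replacing $\varphi$ by $H_r\varphi$ shows that $AH_ru=H_rg$. Thus, by~\eqref{eq:freeRiesz},
\[
 \|T_iT_jH_ru\|_p=\|\mathcal R_i\mathcal R_jAH_ru\|_p\le C\|H_rg\|_p\le C\|f\|_p.
\]
As $r\to0$, we have $H_ru\to u$ in $L^2(dw)$, so the distribution $T_iT_ju$ satisfies the same bound.
\end{proof}

\section{First-order and mixed estimates}

\subsection{The Riesz transforms}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(iii)}]
Put $v=L^{-1/2}f\in\cD(\mathbf Q)$. Since $T_jv=\mathcal R_jA^{1/2}v$, it is enough by~\eqref{eq:freeRiesz} to prove that
\begin{equation}\label{eq:goal}
 \|f-A^{1/2}v\|_p\le C\|f\|_p.
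\end{equation}
Let $\varphi\in C_c^\infty$. We begin as in~\cite{Dz}. The formula $\sqrt\lambda=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-s\lambda})s^{-3/2}\,ds$, applied to $L$ and to $A$, gives
\[
 \langle f-A^{1/2}v,\varphi\rangle=\langle v,(L^{1/2}-A^{1/2})\varphi\rangle
 =\frac1{2\sqrt\pi}\int_0^\infty\langle v,(H_s-K_s)\varphi\rangle\,\frac{ds}{s^{3/2}}.
\]
Inserting~\eqref{eq:powers} for $v$ and~\eqref{eq:duhamel} for $(H_s-K_s)\varphi$, we get
\[
 |\langle f-A^{1/2}v,\varphi\rangle|
 \le\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty\!\!\int_0^s
 \big\langle|f|,K_{\tau+s-r}(VH_r|\varphi|)\big\rangle\,dr\,\frac{ds}{s^{3/2}}\,\frac{d\tau}{\sqrt\tau}.
\]
Replace the variable $s$ by $t=\tau+s-r$, so that the condition $r<s$ becomes $\tau<t$. Since
\[
 \int_0^t\frac{d\tau}{\sqrt\tau\,(t+r-\tau)^{3/2}}=\frac2{t+r}\sqrt{\frac tr},
\]
Tonelli's theorem yields
\[
 |\langle f-A^{1/2}v,\varphi\rangle|\le\frac1\pi\int_0^\infty\langle|f|,J_t\rangle\,\frac{dt}t,
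 \qquad
 J_t=\int_0^\infty\frac t{t+r}\sqrt{\frac tr}\;K_t(VH_r|\varphi|)\,dr.
\]

By Lemma~\ref{lem:comp}, the range $r\le t$ contributes at most $C\cP_t(W_t|\varphi|)$ to $J_t$. For $r>t$, \eqref{eq:gauss} and~\eqref{eq:annuli} give
\[
 H_r|\varphi|=H_tH_{r-t}|\varphi|\le CH_t\cM\varphi.
\]
Since $\int_t^\infty(t/r)^{3/2}\,dr=2t$, the same lemma shows that this range contributes at most $C\cP_t(\psi_t\cM\varphi)$. Using $|\varphi|\le\cM\varphi$ and Proposition~\ref{prop:sum}(b), we conclude that
\[
 |\langle f-A^{1/2}v,\varphi\rangle|
 \le C\Big\langle\int_0^\infty(W_t+\psi_t)\,\cP_t^*|f|\,\frac{dt}t,\ \cM\varphi\Big\rangle
 \le C\|f\|_p\|\varphi\|_{p'}.
\]
This proves~\eqref{eq:goal}.
\end{proof}

\subsection{The weighted gradient}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(iv)}]
By~\eqref{eq:powers} and Proposition~\ref{prop:gradient},
\[
 |V^{1/2}T_jL^{-1}f|\le C\int_0^\infty(tV)^{1/2}(1+W_t)\,\cP_t^*|f|\,\frac{dt}t.
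\]
Since $p<p_1\le2q$, the two terms are covered by Proposition~\ref{prop:sum}(a) with $\theta=1/2$ and by Proposition~\ref{prop:sum}(c).
\end{proof}

\subsection{Mixed operators}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(v)}]
As $\dv_k\mathbf f\in C_c^\infty$, the function $g=L^{-1/2}\dv_k\mathbf f$ is well defined and belongs to $\cD(L^{-1/2})$. For $\varphi\in C_c^\infty$,
\[
 \langle g,\varphi\rangle=-\sum_j\langle f_j,T_jL^{-1/2}\varphi\rangle.
\]
Hence~(iii) gives $\|g\|_p\le C\|\mathbf f\|_p$ for $p_0'<p<\infty$, which is the first estimate.

By the definition of $\mathbf Q$, the operators $\nabla_kL^{-1/2}$ and $V^{1/2}L^{-1/2}$ are contractive in the $L^2(dw)$ norm. Approximating $g$ by test functions in $L^2(dw)\cap L^p(dw)$, we may therefore apply to $g$ both~(iii) and the case $\theta=1/2$ of~(i). This gives the second and third estimates.
\end{proof}

\end{document}
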